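\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\def\arxiv#1{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\CM{Cohen--Macaulay}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Exactness of the Atiyah--Bredon sequence]
  {A short proof of the exactness of the Atiyah--Bredon sequence}
\author{Claude}
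\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N91; secondary 13D05}

\begin{abstract}
  Let a torus act on a space with free equivariant cohomology.
  We give a short proof that the Atiyah--Bredon sequence is exact,
  in the general form due to Franz and Puppe,
  which covers prime fields, subrings of the rationals
  and certain disconnected isotropy groups.
  The theory of \CM\ modules is replaced by
  a bound on the length of projective resolutions,
  and finite generation of the cohomology is not needed.
  The argument also yields the version for actions without fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let the torus $T=(S^1)^n$ act on a sufficiently well-behaved space~$X$,
and write $X_i$ for the set of points whose orbit has dimension at most~$i$.
If the rational equivariant cohomology~$H_T^*(X)$ is a free module
over~$A=H^*(BT)$, then there is an exact sequence
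\begin{equation}\label{intro-sequence}
  0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)\to\cdots
  \to H_T^{*+n}(X_n,X_{n-1})\to0.
\end{equation}
Exactness at the first two terms is the lemma of
Chang and Skjelbred~\cite[(2.3)]{CS},
which reduces the computation of~$H_T^*(X)$ to one on~$X_1$.
The whole sequence was found by Atiyah~\cite[Lecture~7]{At}
in $K$-theory and carried over to cohomology by Bredon~\cite{Br}.
Franz and Puppe~\cite[Thm.~2.1]{FP11} established it
over prime fields and subrings of~$\Q$,
subject to a condition on the isotropy groups.
A survey is given in~\cite{Fr}.

The proofs in~\cite{At}, \cite{Br} and~\cite{FP11} show inductively
that the modules~$H_T^*(X,X_i)$ are \CM,
by comparing their depth with their Krull dimension.
Goertsches and T\"oben~\cite{GT} use the same method
for actions without fixed points.
A second proof by Franz and Puppe~\cite{FP07}, inspired by~\cite{BBFK},
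enlarges the ring~$\Z$ so as to find linear forms in general position;
it asks for less than freeness, but requires connected isotropy groups.
Over fields, Allday, Franz and Puppe characterized partial exactness
in terms of syzygies, first by means of equivariant homology~\cite{AFP14}
and later by depth estimates at all prime ideals~\cite[Sec.~3]{AFP21}.
Both of their arguments rest on the \CM\ property of~$H_T^*(X_i,X_{i-1})$.

The purpose of this note is to prove \cite[Thm.~2.1]{FP11} in full
by a simpler argument.
We show by induction that $H_T^*(X,X_{i-1})$
has a projective resolution of length~$i$.
No non-zero element of such a module is annihilated by
a regular sequence of length~$i+1$.
But the characters that are trivial on the isotropy group
of a point outside~$X_i$ contain such a sequence.
By the localization theorem, $H_T^*(X,X_{i-1})$ therefore
injects into~$H_T^*(X_i,X_{i-1})$,
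and Hilbert's syzygy theorem gives a resolution of length~$i+1$
for the cokernel~$H_T^*(X,X_i)$.
Krull dimension, depth, associated primes, local rings and
general position play no part in this,
and the cohomology need not be finitely generated.

The induction over the skeletons, the use of the localization theorem
and the splitting of~$H_T^*(X_i,X_{i-1})$ are taken from Atiyah's argument
as presented in~\cite{FP11}.
For finitely generated modules, the Auslander--Buchsbaum formula
translates our bounds into the depth estimates made there.
Similar bounds for $\Tor^A(-,\Z)$ occur in
\cite[Lemma~3.6 and Sec.~4]{FP07}, where they serve to prove
the converse implication, from exactness to equivariant formality.
What we add is the observation that these bounds,
tested against explicit regular sequences, already give exactness.

\section{The Atiyah--Bredon sequence}

Throughout, $p$ is a prime and $R$ is either a subring of~$\Q$
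or the field~$\Z_p$ with $p$~elements.
Cohomology means Alexander--Spanier cohomology with coefficients in~$R$,
and $A=H^*(BT)$.
We fix a finite-dimensional paracompact Hausdorff $T$-space~$X$
for which only finitely many isotropy groups~$T_x$ occur.
These are the assumptions of~\cite{FP11},
less the finite generation of the cohomology of the fixed point sets~$X^K$
of closed subgroups~$K\subset T$.

The skeletons $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$
are closed, being finite unions of fixed point sets.
Let $T_p=\{g\in T: g^p=1\}$, and let $X_{p,i}$ be the set of points
whose $T_p$-orbit has at most $p^i$~elements; thus $X_{p,-1}=\emptyset$.

The triple~$(X,X_i,X_{i-1})$ has a long exact sequence of $A$-modules
\begin{equation}\label{triple}
  \cdots\to H_T^*(X,X_i)\to H_T^*(X,X_{i-1})
  \xrightarrow{\rho_i} H_T^*(X_i,X_{i-1})
  \xrightarrow{\delta_i} H_T^{*+1}(X,X_i)\to\cdots.
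\end{equation}
The maps in~\eqref{intro-sequence} are the restriction~$\rho_0$
and the connecting homomorphisms~$d_i$
of the triples~$(X_{i+1},X_i,X_{i-1})$.
By naturality, $d_i=\rho_{i+1}\delta_i$.

\begin{theorem}[Franz--Puppe]\label{main}
  Assume that $H_T^*(X)$ is free over~$A$. Let $0\le k\le n$,
  and assume that for~$0\le i\le k$
  \begin{subequations}\label{condition}
  \begin{alignat}{2}
    X_{p,i}&=X_i &\quad&\text{if $R=\Z_p$,}\label{condition-field}\\
    X_{p,i-1}&\subset X_i
      &&\text{for all primes~$p\notin R^\times$ if $R\subset\Q$.}
      \label{condition-subring}
  \end{alignat}
  \end{subequations}
  Then the sequence
  \begin{equation}\label{sequence}
    0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)\to\cdots
    \to H_T^{*+k}(X_k,X_{k-1})
  \end{equation}
  is exact. For~$k=n$ its last map is surjective,
  so that \eqref{intro-sequence} is exact.
\end{theorem}

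Condition~\eqref{condition} is empty for~$R=\Q$.
For $R=\Z$ and~$k=1$ it says that no~$T_p$ fixes a point outside~$X_1$,
and one obtains the integral Chang--Skjelbred lemma~\cite[Cor.~2.2]{FP11}.

\section{Isotropy groups}

For~$x\in X$ we consider the homogeneous ideal
\[
  I_x=\ker\bigl(A\to H^*(BT_x)\bigr).
\]
We call a sequence in~$A$ \emph{regular} if each of its members
is a non-zero-divisor modulo the preceding ones.
Condition~\eqref{condition} is used only in the following lemma.

\begin{lemma}\label{isotropy}
  If \eqref{condition} holds for the index~$i$ and $x\notin X_i$,
  then $I_x$ contains a regular sequence of length~$i+1$.
\end{lemma}

\begin{proof}
  The first Chern class identifies the character group of~$T$
  with~$H^2(BT;\Z)$, and $A=R[t_1,\dots,t_n]$
  for any basis~$t_1,\dots,t_n$ of this group.
  The characters trivial on~$T_x$ map into~$I_x$.
  They form a subgroup of rank~$c=\dim T/T_x\ge i+1$.
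  By the elementary divisor theorem we can choose the basis
  so that this subgroup is generated by $m_1t_1,\dots,m_ct_c$
  with positive integers~$m_1\mid m_2\mid\cdots\mid m_c$.

  In the corresponding coordinates on~$T$, the group~$T_x$ is defined
  by the equations $z_j^{m_j}=1$ for~$j\le c$.
  Hence the $T_p$-orbit of~$x$ has $p^e$~elements,
  where $m_1,\dots,m_e$ are those~$m_j$ that are prime to~$p$.
  Since $x\notin X_i$, condition~\eqref{condition-field} gives $e\ge i+1$,
  and \eqref{condition-subring} gives $e\ge i$ for all~$p\notin R^\times$.
  In both cases $m_1,\dots,m_i$ are units in~$R$,
  and $m_{i+1}$ is non-zero in~$R$.
  So the sequence $m_1t_1,\dots,m_{i+1}t_{i+1}$ is regular.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We write $\pd M$ for the projective dimension of a module~$M$,
that is, the least length of a projective resolution.
Modules need not be finitely generated, and resolutions need not be graded.
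We are going to show the following.

\begin{claim}\label{claim}
  For~$0\le i\le k$ one has $\pd H_T^*(X,X_{i-1})\le i$,
  and the sequence
  \begin{equation}\label{short}
    0\to H_T^*(X,X_{i-1})\xrightarrow{\rho_i}H_T^*(X_i,X_{i-1})
    \xrightarrow{\delta_i}H_T^{*+1}(X,X_i)\to0
  \end{equation}
  is exact.
\end{claim}

This implies the theorem by the usual splicing.
Indeed, $\rho_0$ is injective.
For~$i<k$ the injectivity of~$\rho_{i+1}$ gives
$\ker d_i=\ker\delta_i=\im\rho_i$,
and for~$1\le i\le k$ the surjectivity of~$\delta_{i-1}$ gives
$\im\rho_i=\im d_{i-1}$.
If $k=n$, then the last map in~\eqref{sequence} is onto
because $\rho_n$ is the identity.

\smallskip

We recall two textbook facts about projective dimension.
First, for a short exact sequence $0\to U\to V\to W\to0$
the long exact $\Ext$~sequence gives
\begin{equation}\label{pd-cokernel}
  \pd W\le\max\{\pd U+1,\ \pd V\}.
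\end{equation}
The second is Hilbert's syzygy theorem~\cite[Thm.~4.3.7]{We}:
\emph{every module over $R[y_1,\dots,y_i]$
has projective dimension at most~$i+1$.}
(For~$i=0$ this holds since $R$ is a principal ideal domain.
To pass from a ring~$B$ to~$B[y]$, apply \eqref{pd-cokernel}
to the exact sequence $0\to B[y]\otimes_BN\to B[y]\otimes_BN\to N\to0$
with first map $y\otimes1-1\otimes y$.)

The claim rests on three lemmas, the first of which is well known.

\begin{lemma}\label{koszul}
  Let $M$ be an $A$-module with $\pd M\le i$, and let $I\subset A$
  be an ideal containing a regular sequence $f_1,\dots,f_{i+1}$.
  If $a\in M$ and $Ia=0$, then $a=0$.
\end{lemma}

\begin{proof}
  The Koszul complex of the~$f_j$ is a free resolution
  of~$A/(f_1,\dots,f_{i+1})$ of length~$i+1$ \cite[Cor.~4.5.5]{We}.
  Its top differential $A\to A^{i+1}$ has the components~$\pm f_j$. Hence
  \[
    \{\,a\in M: f_1a=\dots=f_{i+1}a=0\,\}
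    \cong\Tor^A_{i+1}\bigl(A/(f_1,\dots,f_{i+1}),M\bigr)=0.\qedhere
  \]
\end{proof}

\begin{lemma}\label{torsion}
  Each~$b\in H_T^*(X,X_i)$ is annihilated by a product
  $I_{x_1}\cdots I_{x_s}$ with $x_1,\dots,x_s\notin X_i$
  (not necessarily distinct).
\end{lemma}

\begin{proof}
  For homogeneous~$f\in A$, let $X^f$ be the set of all~$x\in X$
  such that $I_x$ contains no power of~$f$.
  According to the localization theorem
  (\cite[Ch.~III]{Hs}, \cite[Sec.~3.2]{AP}),
  the restriction $H_T^*(X)\to H_T^*(X^f)$ becomes bijective
  when $f$ is inverted. The same holds for the closed subspace~$X_i$.

  We may assume $X\ne X_i$.
  Let $J$ be the product of the finitely many distinct ideals~$I_x$
  with~$x\notin X_i$.
  For homogeneous~$f\in J$ we have $X^f=(X_i)^f$,
  hence $H_T^*(X,X_i)[f^{-1}]=0$, and some power of~$f$ annihilates~$b$.
  Since $J$ is generated by finitely many such~$f$,
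  some power of~$J$ annihilates~$b$.
\end{proof}

\begin{lemma}\label{stratum}
  For~$0\le i\le n$ one has $\pd H_T^*(X_i,X_{i-1})\le i+1$.
\end{lemma}

\begin{proof}
  Let $K$ run through the finitely many subtori of dimension~$n-i$
  that are identity components of isotropy groups.
  Then $X_i$ is the union of~$X_{i-1}$ and the closed sets~$X^K$,
  any two of which meet inside~$X_{i-1}$.
  Excision and the Mayer--Vietoris sequence, which in Alexander--Spanier
  cohomology are available for closed subspaces~\cite[Ch.~8]{Ma}, give
  \[
    H_T^*(X_i,X_{i-1})\cong\bigoplus_K H_T^*(X^K,X^K\cap X_{i-1}).
  \]
  Fix $K$ and write $T=K\times L$.
  The Borel construction of~$X^K$ for~$T$ is the product of~$BK$
  with the one for~$L$. By the K\"unneth theorem,
  the summand belonging to~$K$ is therefore
  \[
    A\otimes_{H^*(BL)}N,
    \qquad\text{where}\quad N=H_L^*(X^K,X^K\cap X_{i-1}).
  \]
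  As $H^*(BL)$ is a polynomial ring in $i$~variables over~$R$,
  the module~$N$ has a projective resolution of length at most~$i+1$.
  Since $A$ is free over~$H^*(BL)$, tensoring with~$A$ turns it
  into a projective resolution of the summand.
  Now take the direct sum over all~$K$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
  We have $\pd H_T^*(X,X_{-1})\le0$ because $H_T^*(X)$ is free.
  Assume that $\pd H_T^*(X,X_{i-1})\le i$ for some~$i\le k$,
  and let $a\in\ker\rho_i$.
  By~\eqref{triple}, $a$ comes from~$H_T^*(X,X_i)$,
  so Lemma~\ref{torsion} gives
  \[
    I_{x_1}\cdots I_{x_s}\,a=0
    \qquad\text{with}\quad x_1,\dots,x_s\notin X_i.
  \]
  By Lemmas \ref{isotropy} and~\ref{koszul}, none of these ideals
  annihilates a non-zero element of~$H_T^*(X,X_{i-1})$.
  We can thus cancel them one at a time and find $a=0$.
  So $\rho_i$ is injective, and the exactness of~\eqref{short}
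  follows from that of~\eqref{triple}.
  Applying \eqref{pd-cokernel} and Lemma~\ref{stratum} to~\eqref{short},
  we get $\pd H_T^*(X,X_i)\le i+1$, which completes the induction.
\end{proof}

\begin{remark}
  Over a field, the bound in Lemma~\ref{stratum} improves to~$i$.
  The induction has no use for this, since the term~$\pd U+1$
  in~\eqref{pd-cokernel} contributes $i+1$ anyway.
  This is why subrings of~$\Q$ require no extra work.
\end{remark}

\section{Actions without fixed points}

Let $X\ne\emptyset$, and let $l$ be the least dimension of an orbit in~$X$.
If $l>0$, then the sequence has to begin with~$X_l$,
and Goertsches and T\"oben~\cite{GT} replace freeness
by the \CM\ property. As in~\cite[Sec.~5]{FP11}, we take this to mean
that $H_T^*(X)$ is finitely generated and that its localizations
at maximal ideals of~$A$ are zero or \CM.
Local algebra is needed only to translate this hypothesis.

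\begin{proposition}\label{cm}
  If $M=H_T^*(X)$ is \CM, then $\pd M\le l$.
\end{proposition}

\begin{proof}
  Let $K$ be the identity component of~$T_x$ for some~$x\in X_l$.
  The kernel~$\p$ of~$A\to H^*(BK)$ is generated by $l$~linear forms.
  It contains the annihilator of~$M$
  because this map factors through the algebra~$M$.
  Every homogeneous maximal ideal~$\m$ contains~$\p$,
  so that $M_\m\ne0$ and
  \[
    \depth M_\m=\dim M_\m\ge\dim(A/\p)_\m\ge\dim A_\m-l.
  \]
  Over the regular local ring~$A_\m$, the Auslander--Buchsbaum
  formula~\cite[Thm.~1.3.3]{BH} gives
  $\pd M_\m=\dim A_\m-\depth M_\m\le l$.

  Let $N$ and~$N'$ be the $l$-th and the $(l+1)$-st syzygy in a resolution
  of~$M$ by finitely generated graded free modules.
  Then $N_\m$ is projective for all~$\m$ as above.
  The graded module~$\Ext_A^1(N,N')$ thus vanishes at all these~$\m$,
  hence is zero. So $N$ is a direct summand of a free module,
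  and $\pd M\le l$.
\end{proof}

The next statement therefore includes \cite[Thm.~5.2]{FP11},
the extension of the Goertsches--T\"oben sequence to our coefficients.

\begin{theorem}
  If $\pd H_T^*(X)\le l$ and \eqref{condition} holds for~$l\le i\le n$,
  then there is an exact sequence
  \[
    0\to H_T^*(X)\to H_T^*(X_l)\to H_T^{*+1}(X_{l+1},X_l)\to\cdots
    \to H_T^{*+n-l}(X_n,X_{n-1})\to0.
  \]
\end{theorem}

\begin{proof}
  Since $X_{l-1}=\emptyset$, the hypothesis reads
  $\pd H_T^*(X,X_{l-1})\le l$.
  From here the induction of Section~\ref{proof} gives
  the exact sequences~\eqref{short} for~$l\le i\le n$,
  and these splice as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP14}
C.~Allday, M.~Franz, V.~Puppe,
Equivariant cohomology, syzygies and orbit structure,
\emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 6567--6589;
\arxiv{1111.0957}.

\bibitem{AFP21}
C.~Allday, M.~Franz, V.~Puppe,
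Syzygies in equivariant cohomology in positive characteristic,
\emph{Forum Math.} \textbf{33} (2021), 547--567; \arxiv{2007.00496}.

\bibitem{AP}
C.~Allday, V.~Puppe,
\emph{Cohomological methods in transformation groups},
Cambridge Univ. Press, Cambridge, 1993.

\bibitem{At}
M.~F.~Atiyah,
\emph{Elliptic operators and compact groups},
Lecture Notes in Math. \textbf{401}, Springer, Berlin, 1974.

\bibitem{BBFK}
G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup,
Combinatorial intersection cohomology for fans,
\emph{Tohoku Math. J.} \textbf{54} (2002), 1--41.

\bibitem{Br}
G.~E.~Bredon,
The free part of a torus action and related numerical equalities,
\emph{Duke Math. J.} \textbf{41} (1974), 843--854.

\bibitem{BH}
W.~Bruns, J.~Herzog,
\emph{Cohen--Macaulay rings},
Cambridge Univ. Press, Cambridge, 1993.

\bibitem{CS}
T.~Chang, T.~Skjelbred,
The topological Schur lemma and related results,
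\emph{Ann. of Math.} \textbf{100} (1974), 307--321.

\bibitem{Fr}
M.~Franz,
The Chang--Skjelbred lemma and generalizations, \arxiv{2306.05165}.

\bibitem{FP07}
M.~Franz, V.~Puppe,
Exact cohomology sequences with integral coefficients for torus actions,
\emph{Transform. Groups} \textbf{12} (2007), 65--76; \arxiv{math/0505607}.

\bibitem{FP11}
M.~Franz, V.~Puppe,
Exact sequences for equivariantly formal spaces,
\emph{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{33} (2011), 1--10;
\arxiv{math/0307112}.

\bibitem{GT}
O.~Goertsches, D.~T\"oben,
Torus actions whose equivariant cohomology is Cohen--Macaulay,
\emph{J. Topol.} \textbf{3} (2010), 819--846; \arxiv{0912.0637}.

\bibitem{Hs}
W.-Y.~Hsiang,
\emph{Cohomology theory of topological transformation groups},
Springer, New York, 1975.

\bibitem{Ma}
W.~S.~Massey,
\emph{Homology and cohomology theory},
Dekker, New York, 1978.

\bibitem{We}
C.~A.~Weibel,
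\emph{An introduction to homological algebra},
Cambridge Univ. Press, Cambridge, 1994.

\end{thebibliography}

\end{document}
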